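\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sparse sets of grid points that no Lipschitz injection can compress}
\author{Claude}
\date{Autonomous unpublished manuscript}

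\begin{document}
\maketitle

\begin{abstract}
We prove that there are no constants $L$ and $\sigma$ such that every $n^{2}$-element subset of $\Z^{2}$ has an $L$-Lipschitz injection into a square grid of side $\sigma n$. The case $\sigma=1$ is the negative answer to Feige's question due to Dymond, Kalu\v za and Kopeck\'a. Our result holds in every dimension $d\geq2$ and even for connected subgraphs of the lattice. In the plane we find subsets of the $R\times R$ grid, of arbitrarily small density, all of whose $L$-Lipschitz injective images have diameter at least a constant times $R/L$, and we show that this order is optimal. The proof rests on an open set of small measure on which every bilipschitz mapping attains its largest compression, and on a method for applying this to mappings with folds.
\end{abstract}

\section{Introduction}

This paper settles the following relaxed form of a question of Feige. We write $[t]$ for the set of positive integers not exceeding $t$.

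\begin{quest}\label{q:slack}
Let $d\geq 2$. Are there constants $L,\sigma\geq1$ such that, for every $n\in\N$, every set $S\subset\Z^{d}$ with $n^{d}$ elements has an $L$-Lipschitz injection into $[\sigma n]^{d}$?
\end{quest}

Feige~\cite[Problem~2.12]{MatOpen} asked this for $d=2$ and $\sigma=1$, in which case the injection is a bijection. Dymond, Kalu\v za and Kopeck\'a~\cite{DKK} showed that for $\sigma=1$ the answer is negative in all dimensions $d\geq2$. Their examples discretise bounded densities, following Burago and Kleiner~\cite{BK} and McMullen~\cite{McM}, and so they occupy a fixed proportion of a cube. For a suitable constant $\sigma$, a translation already moves them into $[\sigma n]^{d}$. Later work, such as \cite{Dym,BD}, also concerns bijections. As far as we know, Question~\ref{q:slack} has remained open.

The relaxed question is close to the problem from which Feige started. As reported in~\cite{DKK}, his bandwidth algorithm~\cite{Feige} has a planar version, which places the vertices of a graph in an unnecessarily large grid. He wished to compress such a layout without making the edges much longer. If the only difficulty were the need to use every grid point, then a constant factor in area would remove it.

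There is some reason to expect this, because the opposite relaxation has a positive answer. Every set of measure one in $\R^{d}$ has a $1$-Lipschitz mapping \emph{onto} a cube whose side depends only on $d$. This is due to Matou\v sek~\cite{Mat} for $d=2$, after work of Preiss, and to G\'asp\'ar~\cite{Gas} in general. After rounding, it gives a surjection with bounded Lipschitz constant from any $n^{d}$-element subset of $\Z^{d}$ onto a grid of side comparable to $n$. We show that injections behave differently.

\begin{thm}\label{thm:main}
Let $d\geq2$ and $\sigma\geq1$. For $S\subset\Z^{d}$ with $|S|=n^{d}$, let $L_{S}(\sigma)$ be the least Lipschitz constant of an injection $S\to[\sigma n]^{d}$. Then
\[
C_{n}(\sigma):=\sup\{L_{S}(\sigma)\colon S\subset\Z^{d},\ |S|=n^{d}\}\longrightarrow\infty\qquad\text{as }n\to\infty.
\]
\end{thm}

This contains \cite[Theorem~1.2]{DKK}, and the proof does not use non-realisable densities. It follows from a more precise statement. Regard $S\subset\Z^{d}$ as a graph in which points at distance one are adjacent. The \emph{dilation} of a mapping $f$ on $S$ is the maximum of $|f(p)-f(p')|$ over adjacent $p,p'\in S$, so it is at most $\lip(f)$.

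\begin{thm}\label{thm:sparse}
Let $d\geq2$, $L\geq1$ and $\eps>0$. For every sufficiently large $R\in\N$ there is a connected set $S\subseteq[R]^{d}$ with $|S|\leq\eps R^{d}$ such that every injection $f\colon S\to\Z^{d}$ of dilation at most $L$ satisfies
\[
\diam f(S)\geq\tfrac12\bigl(\sqrt d\,L\bigr)^{1-d}R .
\]
\end{thm}

The lower bound is independent of $\eps$, whereas counting points gives only a bound of order $\eps^{1/d}R$. In the plane the order $R/L$ is best possible (Proposition~\ref{p:optimal}). We do not know the best exponent of $L$ for $d\geq3$. Our argument uses compactness and gives no rate in Theorem~\ref{thm:main}, so it does not address the problem, raised in~\cite{DKK}, of the order of growth of $C_{n}(1)$.

Guth's sponge problem~\cite{Guth} asks whether every open set of sufficiently small volume has an expanding embedding into the unit ball. Theorem~\ref{thm:sparse} shows that such embeddings cannot be chosen with bounded distortion.

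\begin{cor}\label{c:sponge}
For all $d\geq2$, $L\geq1$ and $\eps>0$ there is a bounded, connected, open set $U\subset\R^{d}$ with $\leb(U)<\eps$ that has no injective, locally Lipschitz mapping $F\colon U\to B(0,1)$ with $\|DF\|\leq L$ and $|\det DF|\geq1$ almost everywhere.
\end{cor}

As in \cite{BK,McM,DKK}, we pass to a continuous problem by rescaling. Injections of finite sets converge to Lipschitz regular mappings, and injectivity becomes an upper bound on a pushforward measure. We prove that such a bound on one small set implies a bound on the whole cube.

\begin{thm}\label{thm:cont}
Let $d\geq2$ and $\eps>0$. There is an open set $E\subset\R^{d}$ with $\leb(E\cap I^{d})<\eps$ such that every Lipschitz regular mapping $f\colon I^{d}\to\R^{d}$ with $\lip(f)\leq L$ satisfies
\[
f_{\sharp}(\leb|_{E\cap I^{d}})\leq\leb\quad\Longrightarrow\quad f_{\sharp}(\leb|_{I^{d}})\leq L^{d(d-1)}\leb .
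\]
\end{thm}

If $f$ is bilipschitz, the reason is that the largest stretch of $f^{-1}$ is attained on $f(E)$. For the largest stretch of $f$ itself, any open set containing the segments with rational endpoints would do; maximising derivatives along such segments is central to Preiss's work on differentiability in null sets~\cite{Preiss}. For $f^{-1}$, however, the relevant segments lie in the image, and their preimages are curves that depend on $f$. The closest earlier results known to us are those of Bishop~\cite{Bis1,Bis2}, who constructed null carpets whose images under certain quasiconformal mappings must contain rectifiable curves. In \cite{Bis1} the Jacobian is prescribed up to a bounded factor, and in \cite{Bis2} the quasiconformal constant is close to one. We have to treat arbitrary distortion and mappings that are not injective. Our set $E$ is the set on which the partial sums of certain lacunary trigonometric series are exceptionally large.

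\subsection*{Structure of the paper.}
In Section~\ref{s:regular} we construct Lipschitz substitutes for the inverse branches of a Lipschitz regular mapping. Section~\ref{s:geometric} contains the main estimate, Lemma~\ref{l:step}, which concerns a single scale. These two sections are independent of each other. In Section~\ref{s:set} we iterate the estimate to construct $E$ and prove Theorem~\ref{thm:cont}. Section~\ref{s:feige} deduces the discrete results and discusses their optimality. Three routine lemmas are left to the appendices.

\subsection*{Notation.}
Throughout, $d\geq2$ is fixed.

\paragraph{Sets and measures.}
We write $I=[0,1]$ and $\leb$ for Lebesgue measure. The pushforward of a measure $\mu$ is $f_{\sharp}\mu(T)=\mu(f^{-1}(T))$. The cardinality of a finite set $S$ is $|S|$.

\paragraph{Norms and balls.}
Euclidean norms of vectors and Hilbert--Schmidt norms of linear mappings are denoted by $|\cdot|$, and $B(y,r)$ is an open Euclidean ball. If $G$ is a linear mapping from $\R^{d}$ to a space with norm $\|\cdot\|$, then $\|G\|=\max_{|\tau|=1}\|G\tau\|$. When no other norm is specified on the target, the Euclidean one is meant.

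\paragraph{Mappings.}
A Lipschitz mapping $f\colon I^{d}\to\R^{d}$ is \emph{Lipschitz regular} if $f_{\sharp}(\leb|_{I^{d}})\leq C\leb$ for some finite $C$. This agrees with David's definition by \cite[Lemmas~12.3 and~12.6]{DS}. Rademacher's theorem, the area formula and Morrey's inequality can be found in~\cite{EG}.

\section{Lipschitz regular mappings.}\label{s:regular}

Let $f\colon I^{d}\to\R^{d}$ be Lipschitz regular with $\lip(f)\leq L$. Call $y\in\R^{d}$ a \emph{regular value} if $y\notin f(\partial I^{d})$ and $Df(x)$ exists and is invertible at every $x\in f^{-1}(y)$. Almost every $y$ is a regular value, and the fibre over a regular value is finite. Since preimages of null sets are null, $Df$ is invertible almost everywhere. By the area formula, for measurable $A\subseteq I^{d}$ the measure $f_{\sharp}(\leb|_{A})$ has density
\begin{equation}\label{e:density}
y\longmapsto\sum_{x\in A\cap f^{-1}(y)}\bigl|\det Df(x)^{-1}\bigr| .
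\end{equation}
For a regular value $y$ put
\[
M(y)=|f^{-1}(y)|,\qquad \Phi(y)=\max_{|\tau|=1}\sum_{x\in f^{-1}(y)}\bigl|Df(x)^{-1}\tau\bigr| .
\]
All singular values of $Df(x)$ are at most $L$, so
\begin{equation}\label{e:sing}
L^{-d}\leq\bigl|\det Df(x)^{-1}\bigr|,\qquad \bigl\|Df(x)^{-1}\bigr\|\leq L^{d-1}\bigl|\det Df(x)^{-1}\bigr| .
\end{equation}
Hence $M$ and $\Phi$ are essentially bounded. Conversely, $\Phi$ controls the density.

\begin{lemma}\label{l:hadamard}
If $\Phi\leq\kappa$ almost everywhere, then $f_{\sharp}(\leb|_{I^{d}})\leq\kappa^{d}\leb$.
\end{lemma}
\begin{proof}
Let $e_{1},\dots,e_{d}$ be the standard basis. By Hadamard's inequality, the density \eqref{e:density} with $A=I^{d}$ is at most
\[
\sum_{x\in f^{-1}(y)}\prod_{i=1}^{d}|Df(x)^{-1}e_{i}|\leq\prod_{i=1}^{d}\sum_{x\in f^{-1}(y)}|Df(x)^{-1}e_{i}|\leq\Phi(y)^{d}.\qedhere
\]
\end{proof}

By a theorem of Bonk and Kleiner~\cite{BoK} and \cite[Proposition~2.15]{DKK}, over some open set $f$ splits into finitely many bilipschitz sheets. This is not enough for us, because $\Phi$ may be small on that set. We keep the idea of maximising the number of preimages, but maximise only among the values at which $\Phi$ is large. Folds may then remain, and we absorb them by counting preimages with signs.

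\begin{prop}\label{p:branches}
Let $\kappa>0$ and suppose that $\Phi>\kappa$ on a set of positive measure. Then there are $N\in\N$, an open ball $V$, a measurable set $Y\subseteq V$ of regular values and a Lipschitz mapping $\phi=(\phi_{1},\dots,\phi_{N})\colon V\to(\R^{d})^{N}$ such that, for the norm $\|(v_{1},\dots,v_{N})\|=\sum_{j}|v_{j}|$, the following hold.
\begin{enumerate}[(i)]
\item $f^{-1}(y)=\{\phi_{1}(y),\dots,\phi_{N}(y)\}$ for every $y\in Y$.
\item $\|D\phi\|=\Phi$ almost everywhere on $Y$, and $\|D\phi\|\leq\kappa$ almost everywhere on $V\setminus Y$.
\item $\Phi>\kappa$ on a subset of $Y$ of positive measure.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be the largest integer for which the set $Z$ of regular values with $M(y)=N$ and $\Phi(y)>\kappa$ has positive measure. Then $N\geq1$. Let $y_{0}\in Z$ be a density point of $Z$. Around its $N$ preimages choose open balls $B_{1},\dots,B_{N}$ with disjoint closures in $I^{d}$. By compactness there is an open ball $V\ni y_{0}$ with $f^{-1}(V)\subseteq\bigcup_{j}B_{j}$.

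The ball $V$ misses $f(\partial B_{j})$, so the topological degree $\deg(f,B_{j},\cdot)$ is constant on $V$. At a regular value $y$ this degree equals the sum of $\sign\det Df(x)$ over $x\in B_{j}\cap f^{-1}(y)$; see \cite[Proposition~2.7]{DKK}. Evaluating at $y_{0}$ shows that the constant is some $\sigma_{j}\in\{-1,1\}$. In particular, each regular value in $V$ has a preimage in every $B_{j}$. Let $Y$ consist of the regular values in $V$ with exactly $N$ preimages. Then $Z\cap V\subseteq Y$, which gives (iii). Every other regular value in $V$ has more than $N$ preimages, so $\Phi\leq\kappa$ almost everywhere on $V\setminus Y$.

For regular values $y\in V$ define
\[
\phi_{j}(y)=\sigma_{j}\sum_{x\in B_{j}\cap f^{-1}(y)}\sign\bigl(\det Df(x)\bigr)\,x .
\]
This function is essentially bounded, and on $Y$ it is the unique preimage in $B_{j}$. To compute its weak derivative, let $\zeta\in C_{c}^{\infty}(V)$. On $B_{j}$ the function $x_{i}\,\zeta(f(x))$ is Lipschitz and compactly supported. By the Piola identity, the columns of the adjugate matrix $\adj Df$ are weakly divergence free. Testing the $k$-th column against this function, for each $i$, gives
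\[
\int_{B_{j}}x\,(\partial_{k}\zeta)(f(x))\det Df(x)\,dx=-\int_{B_{j}}\zeta(f(x))\,\adj Df(x)\,e_{k}\,dx .
\]
Since $\adj Df=\det Df\cdot Df^{-1}$, the area formula turns this into
\[
D\phi_{j}(y)=\sigma_{j}\sum_{x\in B_{j}\cap f^{-1}(y)}\sign\bigl(\det Df(x)\bigr)\,Df(x)^{-1}
\]
in the sense of distributions. Thus $\|D\phi\|\leq\Phi$ almost everywhere on $V$, with equality almost everywhere on $Y$. It follows that $\phi$ agrees almost everywhere with a Lipschitz mapping. Replacing $\phi$ by this mapping and removing a null set from $Y$, we obtain (i) and (ii).
\end{proof}

\section{Geometric properties of Lipschitz mappings.}\label{s:geometric}

In this section we show that oscillations of the derivative of a mapping cannot compensate for a suitable trigonometric polynomial evaluated along the mapping.

\begin{define}
Let $\Gamma\geq1$ and let $X$ be a finite-dimensional Euclidean space. A second norm $\|\cdot\|$ on $X$ and a linear mapping $P\colon X\to\R^{d}$ form a \emph{$\Gamma$-admissible pair} if $\|v\|\leq\Gamma|v|$ and $|Pv|\leq\Gamma|v|$ for all $v\in X$, and the function $v\mapsto\|v\|^{2}-|v|^{2}/\Gamma$ is convex.
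\end{define}

We write $B=B(0,1)\subset\R^{d}$ and denote the average over $B$ by $\av{\cdot}$.

\begin{lemma}\label{l:step}
Let $K\geq\Gamma\geq1$. There are $\Lambda,b_{0}\geq1$, $\lambda>0$ and a non-zero, real, $\Z^{d}$-periodic trigonometric polynomial $s$ of mean zero, with
\[
\lambda e^{\Lambda\Gamma^{2}}\leq1/K,\qquad \sup|s|\leq1/K,
\]
that have the following property. Let $b\geq b_{0}$, let $(\|\cdot\|,P)$ be a $\Gamma$-admissible pair on $X$, and let $\phi\in C^{1}(\overline B,X)$ satisfy $|D\phi|\leq\Gamma$. Suppose that, for some measurable $Y\subseteq B$ with $\leb(Y)\geq\leb(B)/2$,
\begin{equation}\label{e:colip}
|P\phi(y)-P\phi(y')|\geq\frac{|y-y'|}{\Gamma}-\frac1b\qquad\text{for all }y,y'\in Y.
\end{equation}
Put $\Theta(G)=\|G\|^{2}+\lambda e^{\Lambda|G|^{2}}$ for linear $G\colon\R^{d}\to X$. Then there is $y\in B$ with
\[
\Theta(D\phi(y))+s\bigl(bP\phi(y)\bigr)\geq\Theta(\av{D\phi})+K\int_{I^{d}}s^{2}.
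\]
\end{lemma}

The point is that $K$ may be arbitrarily large. After iteration, the gain in the lemma will be large while the total variance of the polynomials used is small.

\paragraph{Sketch of the proof.}
We take for $s$ a sum of $\nu$ waves of tiny amplitude $a$ with evenly spread directions. Let $\Psi$ be the value of the exponential term of $\Theta$ at $\av{D\phi}$. To violate the conclusion, $D\phi$ has to oscillate so as to cancel each wave to first order, and the convexity of $\Theta$ charges for this. An oscillation of a gradient does not change the derivative along its crests. Hence the term $\|G\|^{2}$ is of little use against waves whose crests lie within an angle $\sqrt\Psi$ of the direction of largest stretch. There are about $\nu\sqrt\Psi$ such waves, and cancelling one of them costs about $a^{2}/\Psi$. The total cost is therefore about $a^{2}\nu/\sqrt\Psi$.

On the other hand, $\phi$ can lower the mean of $s(bP\phi)$ by spending more time in the troughs than on the crests. We show that this recovers at most a constant times $a^{2}\nu/\sqrt{\Lambda\Psi}$. A large $\Lambda$ makes the first effect dominate, and a small $\lambda$ then makes it a large multiple of $a^{2}\nu$.

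\begin{proof}[Proof of Lemma~\ref{l:step}]
The letters $c$ and $C$, with or without indices, denote positive constants depending only on $d$ and $\Gamma$. We use parameters $\Lambda,\lambda,N,\eta,a,b_{0}$, chosen in this order. Each may depend on $d$, $\Gamma$, $K$ and its predecessors. The parameters $\Lambda,N,b_{0}$ are large and the others are small.

Let $\Xi$ contain exactly one of $\xi,-\xi$ for each $\xi\in\Z^{d}$ with $0<|\xi|\leq N$. Put $\nu=|\Xi|$, $\hat\xi=\xi/|\xi|$ and
\[
s(x)=a\sum_{\xi\in\Xi}\cos(2\pi\,\xi\cdot x),\qquad\text{so that}\qquad\int_{I^{d}}s^{2}=\frac{a^{2}\nu}{2}.
\]
We require $\Lambda\lambda e^{\Lambda\Gamma^{2}}\leq1/K$ and $a\nu\leq1/K$. By Lemma~\ref{l:count}, we can choose $N$ so that for all unit vectors $e$ and all $\beta\in[\sqrt\lambda,1]$,
\begin{equation}\label{e:count}
c\beta\nu\leq\bigl|\{\xi\in\Xi\colon|\hat\xi\cdot e|\leq\beta\}\bigr|\leq C\beta\nu .
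\end{equation}

Given $\phi$ as in the statement, write
\[
G=\av{D\phi},\quad H=D\phi-G,\quad\mathcal E=\av{|H|^{2}},\quad\psi=P\phi,\quad A=PG,\quad\Psi=\lambda e^{\Lambda|G|^{2}}.
\]
Then $\av H=0$, $|H|\leq2\Gamma$ and $\lambda\leq\Psi\leq\Lambda\Psi\leq1$. For $\xi\in\Z^{d}$ let $w_{\xi}=\cos(2\pi b\,\xi\cdot\psi)$, and put
\[
W=s(b\psi)=a\sum_{\xi\in\Xi}w_{\xi},\qquad\Delta=\Theta(D\phi)-\Theta(G)+W .
\]
It suffices to find a continuous $T\colon\overline B\to[-\frac12,\frac12]$ with
\begin{equation}\label{e:goal}
\av{(1+T)\Delta}\geq Ka^{2}\nu ,
\end{equation}
for then $\sup_{B}\Delta\geq\frac23Ka^{2}\nu>K\int_{I^{d}}s^{2}$.

\paragraph{Step 1: convexity.}
Choose a unit vector $\tau\in\R^{d}$ with $\|G\tau\|=\|G\|$. Choose $u\in X$ with $u\cdot G\tau=\|G\|$ and $|u\cdot v|\leq\|v\|$ for all $v\in X$. Then $|u|\leq\Gamma$, and $|F^{T}u|\leq\|F\|$ for every linear $F\colon\R^{d}\to X$. In particular $G^{T}u=\|G\|\tau$, and so
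\[
\|G+H\|^{2}\geq|(G+H)^{T}u|^{2}=\|G\|^{2}+2\|G\|\,u\cdot H\tau+|H^{T}u|^{2}.
\]
The vector $2\|G\|u$ is a subgradient of $\|\cdot\|^{2}$ at $G\tau$. By the strong convexity in the definition of admissibility, we also have
\[
\|G+H\|^{2}\geq\|G\tau+H\tau\|^{2}\geq\|G\|^{2}+2\|G\|\,u\cdot H\tau+|H\tau|^{2}/\Gamma .
\]
We shall use the mean of these two inequalities.

The exponential term of $\Theta$ changes by $\Psi(e^{z}-1)$, where $z=\Lambda(|G+H|^{2}-|G|^{2})$ has mean $\av z=\Lambda\mathcal E$. For $|T|\leq\frac12$, minimising over $z\in\R$ gives
\[
(1+T)(e^{z}-1)-z\geq\log(1+T)-T\geq-T^{2}.
\]
Put
\[
Q=\Lambda\Psi\mathcal E+\av{|H\tau|^{2}}+\av{|H^{T}u|^{2}},\qquad c_{1}=\frac1{4\Gamma}.
\]
Since $\av H=0$ and $1+T\geq\frac12$, the preceding estimates show that every continuous $T\colon\overline B\to[-\frac12,\frac12]$ satisfies
\begin{equation}\label{e:convex}
\av{(1+T)\Delta}\geq c_{1}Q+\av W+\av{TW}+2\|G\|\av{T\,u\cdot H\tau}-\Psi\av{T^{2}}.
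\end{equation}

If $\mathcal E\geq\eta$, take $T=0$. The right hand side is then at least $c_{1}\lambda\eta-a\nu$, which exceeds $Ka^{2}\nu$ for small $a$. So we assume from now on that $\mathcal E<\eta$. For small $\eta$ and large $b_{0}$, hypothesis \eqref{e:colip} and Lemma~\ref{l:nondeg} imply that all singular values of $A$ are at least $1/(2\Gamma)$. They are also at most $\Gamma^{2}$. Define
\[
\beta_{\xi}=\frac{|\hat\xi\cdot A\tau|}{|A\tau|},\qquad h_{\xi}=\av{w_{\xi}H}.
\]

\paragraph{Step 2: two integrations by parts.}
Let $\xi\in\Z^{d}\setminus\{0\}$ and $\omega=\sin(2\pi b\,\xi\cdot\psi)$. Then
\[
\nabla\omega=2\pi b|\xi|\,w_{\xi}\,(A+PH)^{T}\hat\xi .
\]
The divergence theorem gives $|\av{\nabla\omega}|\leq C$. Therefore
\[
\bigl|\av{w_{\xi}}A^{T}\hat\xi+(Ph_{\xi})^{T}\hat\xi\bigr|\leq C/b .
\]
Taking first the length of this vector and then its component along $\tau$, we obtain
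\begin{equation}\label{e:first}
|\av{w_{\xi}}|\leq C(|h_{\xi}|+1/b),\qquad\beta_{\xi}|\av{w_{\xi}}|\leq C(|h_{\xi}\tau|+1/b).
\end{equation}

Next let $\chi(y)=u\cdot(\phi(y)-Gy)$, so that $\nabla\chi=H^{T}u$. The integral of $\partial_{i}\omega\,\partial_{j}\chi-\partial_{j}\omega\,\partial_{i}\chi$ over $B$ equals the integral of $\omega(y_{i}\partial_{j}\chi-y_{j}\partial_{i}\chi)$ over $\partial B$. This is the divergence theorem for smooth functions, and it extends to $C^{1}$ functions by approximation. Thus $|\av{\nabla\omega\wedge\nabla\chi}|\leq C$, which gives
\[
\bigl|A^{T}\hat\xi\wedge h_{\xi}^{T}u\bigr|\leq\bigl|\av{w_{\xi}\,(PH)^{T}\hat\xi\wedge H^{T}u}\bigr|+C/b\leq C(\mathcal E+1/b).
\]
Split $h_{\xi}^{T}u$ into its components parallel and perpendicular to $A^{T}\hat\xi$. The perpendicular component has length at most $C(\mathcal E+1/b)$, and $|A^{T}\hat\xi\cdot\tau|\leq C\beta_{\xi}|A^{T}\hat\xi|$. Hence
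\begin{equation}\label{e:second}
|u\cdot h_{\xi}\tau|\leq C\bigl(\beta_{\xi}|h_{\xi}^{T}u|+\mathcal E+1/b\bigr).
\end{equation}

\paragraph{Step 3: almost orthogonality.}
By \eqref{e:first}, we have $|\av{w_{\xi}}|\leq C(\sqrt\eta+1/b)$ for every $\xi\neq0$. Moreover $2w_{\xi}w_{\xi'}=w_{\xi+\xi'}+w_{\xi-\xi'}$. Consequently, for small $\eta$ and large $b_{0}$,
\begin{equation}\label{e:gram}
\Bigl|\av{w_{\xi}w_{\xi'}}-\tfrac12\delta_{\xi\xi'}\Bigr|\leq\frac1{4\nu}\qquad\text{for all }\xi,\xi'\in\Xi .
\end{equation}
The Gram matrix of $(w_{\xi})_{\xi\in\Xi}$ thus has operator norm at most one, so these functions satisfy Bessel's inequality. Applied to each coordinate of $H$, $H\tau$ and $H^{T}u$, it yields
\begin{equation}\label{e:bessel}
\sum_{\xi\in\Xi}\Bigl(\Lambda\Psi|h_{\xi}|^{2}+|h_{\xi}\tau|^{2}+|h_{\xi}^{T}u|^{2}\Bigr)\leq Q .
\end{equation}

\paragraph{Step 4: the mean of $W$.}
From \eqref{e:first} and \eqref{e:bessel} we get
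\[
\sum_{\xi\in\Xi}(\Lambda\Psi+\beta_{\xi}^{2})\av{w_{\xi}}^{2}\leq C(Q+\nu/b^{2}).
\]
Group the frequencies according to the least $i\geq0$ with $\beta_{\xi}\leq2^{i}\sqrt{\Lambda\Psi}$. The upper bound in \eqref{e:count}, which is trivial for $\beta>1$, gives
\[
\sum_{\xi\in\Xi}\frac1{\Lambda\Psi+\beta_{\xi}^{2}}\leq C\sum_{i\geq0}\frac{2^{i}\sqrt{\Lambda\Psi}\,\nu}{4^{i}\Lambda\Psi}\leq\frac{C\nu}{\sqrt{\Lambda\Psi}}.
\]
By the inequalities of Cauchy--Schwarz and Young,
\begin{equation}\label{e:loss}
|\av W|\leq\frac{c_{1}}{2}\Bigl(Q+\frac{\nu}{b^{2}}\Bigr)+\frac{C_{1}a^{2}\nu}{\sqrt{\Lambda\Psi}}.
\end{equation}

\paragraph{Step 5: the choice of $T$.}
Let $\Xi_{0}=\{\xi\in\Xi\colon\beta_{\xi}\leq\sqrt\Psi\}$. By \eqref{e:count}, $|\Xi_{0}|\geq c\nu\sqrt\Psi$. For $t>0$ put $T=t\sum_{\xi\in\Xi_{0}}w_{\xi}$. Then \eqref{e:gram} gives
\[
\av{T^{2}}\leq t^{2}|\Xi_{0}|,\qquad\av{TW}\geq\tfrac14at|\Xi_{0}| .
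\]
Using $\|G\|\leq\Gamma^{2}$, \eqref{e:second} and \eqref{e:bessel}, we also have
\begin{align*}
2\|G\|\,|\av{T\,u\cdot H\tau}|
&\leq Ct\sqrt{\Psi|\Xi_{0}|\,Q}+Ct\nu(\mathcal E+1/b)\\
&\leq\frac{c_{1}}4Q+C\Psi t^{2}|\Xi_{0}|+Ct\nu(\mathcal E+1/b).
\end{align*}
Since $\lambda\mathcal E\leq Q$, there is $c_{2}\leq\frac12$ such that $t\nu\leq c_{2}\lambda$ implies both $|T|\leq\frac12$ and $Ct\nu\mathcal E\leq c_{1}Q/4$. For such $t$, inserting these bounds and \eqref{e:loss} in \eqref{e:convex} yields
\[
\av{(1+T)\Delta}\geq|\Xi_{0}|\Bigl(\frac{at}4-C_{2}\Psi t^{2}\Bigr)-\frac{C_{1}a^{2}\nu}{\sqrt{\Lambda\Psi}}-\frac{C\nu}{b}.
\]
Take $t=a/(8C_{2}\Psi)$. As $\Psi\geq\lambda$, the condition $t\nu\leq c_{2}\lambda$ holds for small $a$. We obtain
\[
\av{(1+T)\Delta}\geq\Bigl(c_{3}-\frac{C_{1}}{\sqrt\Lambda}\Bigr)\frac{a^{2}\nu}{\sqrt\Psi}-\frac{C\nu}{b}.
\]
The constants $c_{3}$ and $C_{1}$ depend only on $d$ and $\Gamma$. We may therefore choose $\Lambda$ with $C_{1}/\sqrt\Lambda\leq c_{3}/2$, and then $\lambda$ with $\lambda e^{\Lambda\Gamma^{2}}\leq(c_{3}/4K)^{2}$. The first term is now at least $2Ka^{2}\nu$. Finally, for large $b_{0}$ the last term is at most $Ka^{2}\nu$ in absolute value. This proves \eqref{e:goal}.
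\end{proof}

\section{A small set that detects compression.}\label{s:set}

We now iterate Lemma~\ref{l:step}. The following theorem is stated in the generality needed for the mappings of Proposition~\ref{p:branches}.

\begin{thm}\label{thm:E}
For every $\eps>0$ there is an open set $E\subset\R^{d}$ with $\leb(E\cap I^{d})<\eps$ and the following property. Let $V\subseteq\R^{d}$ be open, let $X$ be a finite-dimensional normed space, let $\phi\colon V\to X$ be Lipschitz and let $P\colon X\to\R^{d}$ be linear. Suppose that, for some measurable $Y\subseteq V$ and some $\delta>0$,
\[
|P\phi(y)-P\phi(y')|\geq\delta|y-y'|\qquad\text{for all }y,y'\in Y .
\]
If $\kappa\geq0$ and $\|D\phi\|\leq\kappa$ almost everywhere on $(V\setminus Y)\cup(P\phi)^{-1}(E)$, then $\|D\phi\|\leq\kappa$ almost everywhere on $V$.
\end{thm}

For example, if $f$ is a bilipschitz homeomorphism of $\R^{d}$, we may take $\phi=f^{-1}$, $P=\mathrm{id}$ and $Y=V=\R^{d}$. The theorem then says that $\lip(f^{-1})$ is the essential supremum of $\|Df(x)^{-1}\|$ over $x\in E$.

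\paragraph{Construction of $E$.}
Fix $\Gamma\in\N$ and choose $K\geq\Gamma$ with $28\Gamma^{2}/K<2^{-\Gamma}\eps$. Let $\Lambda$, $\lambda$, $b_{0}$ and $s$ be given by Lemma~\ref{l:step}, and put
\[
v=\int_{I^{d}}s^{2}\leq K^{-2},\qquad m=\Bigl\lceil\frac6{Kv}\Bigr\rceil,\qquad\text{so that}\qquad mv\leq\frac7K .
\]
For a large integer $b$ and $k\geq0$, define
\[
r_{k}=b^{-2k-2},\qquad s_{k}(x)=s(bx/r_{k}),\qquad g_{k}=\sum_{0\leq j<k}s_{j}.
\]
Then $\lip(g_{k})\leq2\lip(s)/(br_{k})$. We choose $b\geq\max\{b_{0},4\Gamma^{2},\sqrt d\}$ so large that the $s_{k}$ have pairwise disjoint spectra, that $(1+2b^{-2})^{d}\leq13/10$, and that for every $k$,
\begin{equation}\label{e:slow}
|g_{k}(x)-g_{k}(x')|\leq\frac{Kv}2\leq\frac1{2\Gamma}\qquad\text{whenever }|x-x'|\leq4\Gamma^{2}r_{k}.
\end{equation}
Set
\[
E_{\Gamma}=\bigcup_{k=1}^{m}\{g_{k}>1/\Gamma\},\qquad E=\bigcup_{\Gamma\in\N}E_{\Gamma}.
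\]

\begin{lemma}
The set $E$ is open and $\leb(E\cap I^{d})<\eps$.
\end{lemma}
\begin{proof}
Openness is clear. Fix $\Gamma$, and let $\tilde g_{k}$ be the conditional expectation of $g_{m}$ with respect to the partition of $I^{d}$ into cubes of side $r_{k}/b$. These partitions are nested, so $(\tilde g_{k})$ is a martingale. For $j\geq k$ the function $s_{j}$ has mean zero on each cube of the $k$-th partition. Hence, for $k\leq m$, the function $\tilde g_{k}$ is also the conditional expectation of $g_{k}$, and \eqref{e:slow} gives $|\tilde g_{k}-g_{k}|\leq1/(2\Gamma)$. By Doob's maximal inequality and orthogonality,
\[
\leb(E_{\Gamma}\cap I^{d})\leq\leb\Bigl\{\max_{k\leq m}\tilde g_{k}>\frac1{2\Gamma}\Bigr\}\leq4\Gamma^{2}\int_{I^{d}}g_{m}^{2}=4\Gamma^{2}mv<2^{-\Gamma}\eps .
\]
It remains to sum over $\Gamma$.
\end{proof}

To prove Theorem~\ref{thm:E}, we start at a point where $\|D\phi\|$ is almost maximal and pass to smaller scales, increasing $\Theta+g_{k}$ at every step. As $\Theta$ is bounded, $g_{k}$ must eventually rise. When it first does so, we have entered $E$ with a derivative that is still almost maximal.

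\begin{proof}[Proof of Theorem~\ref{thm:E}]
Suppose that the essential supremum of $\|D\phi\|$ on $V$ exceeds $\kappa$. Give $X$ a Euclidean norm $|\cdot|$ and replace $\|\cdot\|$ by $(\|\cdot\|^{2}+\mu|\cdot|^{2})^{1/2}$. For small $\mu>0$, the hypotheses and our supposition remain true with a slightly larger $\kappa$. After multiplying the new norm by a constant, we may assume that the essential supremum is $1$ and that $\kappa<1$. Put
\[
\gamma=(1-\kappa^{2})/20 .
\]
Choose a Lebesgue point $y_{0}\in V$ of $D\phi$ with $\|D\phi(y_{0})\|^{2}>1-\gamma$. For all large $\Gamma$, the pair $(\|\cdot\|,P)$ is $\Gamma$-admissible, $|D\phi|\leq\Gamma$ almost everywhere, and $1/\Gamma\leq\min\{\delta,\gamma\}$. We use the objects that the construction associates with such a $\Gamma$. Since $r_{0}\to0$ as $\Gamma\to\infty$, we may assume that $B(y_{0},5r_{0})\subseteq V$. Everything below takes place in this ball.

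Put $\phi_{m+1}=\phi$ and, for $k=m,\dots,0$, let $\phi_{k}(y)$ be the average of $\phi_{k+1}$ over $B(y,r_{k})$. Then $\phi_{k}$ is $C^{1}$ and $\phi_{k}=\phi*\pi_{k}$, where $\pi_{k}$ is an even probability density satisfying
\begin{equation}\label{e:kernel}
\pi_{k}\leq\frac1{\leb(B(0,r_{k}))},\qquad\operatorname{supp}\pi_{k}\subseteq B(0,r_{k}+2r_{k+1})\subseteq B(0,2r_{k}).
\end{equation}
In particular $|D\phi_{k}|\leq\Gamma$, $\|D\phi_{k}\|\leq1$ and $|\phi_{k}-\phi|\leq2\Gamma r_{k}$. As $y_{0}$ is a Lebesgue point, \eqref{e:kernel} shows that $\|D\phi_{0}(y_{0})\|^{2}\geq1-\gamma$ once $\Gamma$ is large. We fix such a $\Gamma$.

We shall construct points $y_{k+1}\in B(y_{k},r_{k})$ such that $G_{k}=D\phi_{k}(y_{k})$ and $x_{k}=P\phi_{k}(y_{k})$ satisfy, for $0\leq k\leq m$,
\begin{align}
\Theta(G_{k})+g_{k}(x_{k})&\geq1-\gamma+kKv/2,\label{e:a}\\
g_{k}(x_{k})&\leq2\gamma .\label{e:b}
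\end{align}
Note that $0\leq\Theta(G_{k})-\|G_{k}\|^{2}\leq1/K\leq\gamma$. For $k=m$, the left hand side of \eqref{e:a} is thus at most $1+3\gamma$, whereas the right hand side is at least $4-\gamma$. This contradiction will finish the proof.

Both conditions hold for $k=0$, because $g_{0}=0$. Suppose that they hold for some $k<m$. Then $\|G_{k}\|^{2}\geq1-4\gamma$. Let $q$ be the integral of $\pi_{k}(y-y_{k})$ over $y\in V\setminus Y$. By Jensen's inequality,
\[
1-4\gamma\leq\|G_{k}\|^{2}\leq(1-q)+q\kappa^{2}=1-20\gamma q,
\]
so $q\leq1/5$. By \eqref{e:kernel} and the choice of $b$, the mass of $\pi_{k}$ outside $B(0,r_{k})$ is at most $3/10$. So $Y\cap B(y_{k},r_{k})$ carries mass at least $1/2$, and the upper bound on $\pi_{k}$ shows that $Y$ occupies at least half of $B(y_{k},r_{k})$. For $y,y'\in Y\cap B(y_{k},r_{k})$,
\[
|P\phi_{k+1}(y)-P\phi_{k+1}(y')|\geq\frac{|y-y'|}\Gamma-4\Gamma^{2}r_{k+1}\geq\frac{|y-y'|}\Gamma-\frac{r_{k}}b .
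\]
Lemma~\ref{l:step} therefore applies to the mapping $z\mapsto\phi_{k+1}(y_{k}+r_{k}z)/r_{k}$, whose average derivative on $B$ is $G_{k}$. It gives $y_{k+1}\in B(y_{k},r_{k})$ with
\[
\Theta(G_{k+1})+s_{k}(x_{k+1})\geq\Theta(G_{k})+Kv .
\]
We have $|x_{k+1}-x_{k}|\leq2\Gamma^{2}r_{k}$, so \eqref{e:slow} gives $|g_{k}(x_{k+1})-g_{k}(x_{k})|\leq Kv/2$. Since $g_{k+1}=g_{k}+s_{k}$, this proves \eqref{e:a} for $k+1$. It also gives
\[
g_{k+1}(x_{k+1})\leq2\gamma+Kv/2+\sup|s|\leq4\gamma .
\]
Together these imply $\|G_{k+1}\|^{2}\geq1-6\gamma>\kappa^{2}$. Hence $\|D\phi\|>\kappa$ on a subset of $B(y_{k+1},2r_{k+1})$ of positive measure. By hypothesis, some point $y$ of this subset has $P\phi(y)\notin E$, and so $g_{k+1}(P\phi(y))\leq1/\Gamma$. Finally, $|P\phi(y)-x_{k+1}|\leq4\Gamma^{2}r_{k+1}$, and \eqref{e:slow} yields \eqref{e:b} for $k+1$.
\end{proof}

We can now apply Theorem~\ref{thm:E} to the inverse branches of a Lipschitz regular mapping, one branch at a time.

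\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $E$ be the set of Theorem~\ref{thm:E}. Suppose that $f_{\sharp}(\leb|_{E\cap I^{d}})\leq\leb$ and put $\kappa=L^{d-1}$. By \eqref{e:density} and \eqref{e:sing},
\begin{equation}\label{e:allinE}
\Phi(y)\leq\kappa\qquad\text{for almost every }y\text{ with }f^{-1}(y)\subseteq E .
\end{equation}
By Lemma~\ref{l:hadamard}, it is enough to show that $\Phi\leq\kappa$ almost everywhere. Suppose not, and take $N$, $V$, $Y$ and $\phi$ from Proposition~\ref{p:branches}. Consider the open sets
\[
V_{0}=V,\qquad V_{j}=V_{j-1}\cap\phi_{j}^{-1}(E)\quad(1\leq j\leq N).
\]
Parts (i) and (ii) of the proposition and \eqref{e:allinE} show that $\|D\phi\|\leq\kappa$ almost everywhere on $V_{N}$.

For $y,y'\in Y$ we have $f(\phi_{j}(y))=y$ and $f(\phi_{j}(y'))=y'$, so $|\phi_{j}(y)-\phi_{j}(y')|\geq|y-y'|/L$. Hence Theorem~\ref{thm:E} applies on $V_{j-1}$, with the set $Y\cap V_{j-1}$ and with $P$ the projection onto the $j$-th factor. It shows that if $\|D\phi\|\leq\kappa$ almost everywhere on $V_{j}$, then the same is true on $V_{j-1}$. After $N$ steps the bound holds on $V$, contrary to parts (ii) and (iii).
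\end{proof}

\section{Feige's question.}\label{s:feige}

To discretise $E$, we add to it a sparse system of walls. The walls make the set connected and ensure that the limit mapping is Lipschitz regular. The limiting argument follows the pattern of \cite[Section~5]{DKK}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For convenience we replace $[R]^{d}$ by its translate $\Omega_{R}=\{0,\dots,R-1\}^{d}$. Take $E$ from Theorem~\ref{thm:cont} with $\eps/2$ in place of $\eps$, and fix an integer $q\geq4d/\eps$. For $R\geq q$, let $S_{R}$ be the union of the following sets:
\begin{enumerate}[(a)]
\item the points of $\Omega_{R}$ with at least one coordinate divisible by $q$;
\item the blocks $z+\{0,\dots,q-1\}^{d}$, where $z\in q\Z^{d}$ and $(z+[0,q]^{d})/R\subseteq E\cap I^{d}$.
\end{enumerate}
Then $|S_{R}|\leq2dR^{d}/q+\eps R^{d}/2\leq\eps R^{d}$. Let $Z_{R}=\Omega_{R}\cap q\Z^{d}$. Every point of $S_{R}$ is joined to a point of $Z_{R}$ by a path in $S_{R}$ with at most $dq$ edges. Any two points $z,z'\in Z_{R}$ are joined by a path in $S_{R}$ with at most $\sqrt d\,|z-z'|$ edges. In particular $S_{R}$ is connected.

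Put $L'=\sqrt d\,L$. Suppose that, for arbitrarily large $R$, there are injections $f_{R}\colon S_{R}\to\Z^{d}$ of dilation at most $L$ with $\diam f_{R}(S_{R})<\frac12(L')^{1-d}R$. We may assume that $f_{R}(0)=0$. The mapping $z/R\mapsto f_{R}(z)/R$ is $L'$-Lipschitz on $Z_{R}/R$. By Kirszbraun's theorem it has an $L'$-Lipschitz extension to $I^{d}$. By the Arzel\`a--Ascoli theorem, a subsequence of these extensions converges uniformly to an $L'$-Lipschitz mapping $F$. Along this subsequence,
\begin{equation}\label{e:conv}
\max_{p\in S_{R}}\bigl|F(p/R)-f_{R}(p)/R\bigr|\longrightarrow0 .
\end{equation}
It follows that $\diam F(I^{d})\leq\frac12(L')^{1-d}$.

Let $\zeta\geq0$ be continuous and compactly supported on $\R^{d}$. As $f_{R}$ is injective,
\[
R^{-d}\sum_{p\in S_{R}}\zeta\bigl(f_{R}(p)/R\bigr)\leq R^{-d}\sum_{z\in\Z^{d}}\zeta(z/R)\longrightarrow\int\zeta .
\]
Restrict the sum on the left first to $Z_{R}$, and then to the blocks in (b). The corresponding cubes exhaust the open set $E\cap(0,1)^{d}$ as $R\to\infty$. Using \eqref{e:conv}, we obtain
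\[
q^{-d}\int_{I^{d}}\zeta\circ F\leq\int\zeta,\qquad\int_{E\cap I^{d}}\zeta\circ F\leq\int\zeta .
\]
Thus $F$ is Lipschitz regular and $F_{\sharp}(\leb|_{E\cap I^{d}})\leq\leb$. Theorem~\ref{thm:cont} now gives
\[
1\leq(L')^{d(d-1)}\leb(F(I^{d}))\leq(L')^{d(d-1)}\bigl(\diam F(I^{d})\bigr)^{d}\leq2^{-d},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $L\geq1$, choose $\eps\in(0,1)$ with $\frac14(\sqrt d\,L)^{1-d}\eps^{-1/d}>\sigma\sqrt d$. For large $n$, apply Theorem~\ref{thm:sparse} with $R=\lfloor\eps^{-1/d}n\rfloor\geq\frac12\eps^{-1/d}n$. The resulting set has at most $n^{d}$ points, and we enlarge it to a connected set $S$ with exactly $n^{d}$ points. Every injection $S\to\Z^{d}$ of dilation at most $L$ has an image of diameter greater than $\sigma\sqrt d\,n$, which does not fit in $[\sigma n]^{d}$. Hence $C_{n}(\sigma)\geq L$ for all large $n$.
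\end{proof}

Below, $Q_{p}$ denotes the open unit cube centred at $p\in\Z^{d}$.

\begin{proof}[Proof of Corollary~\ref{c:sponge}]
Put $L_{1}=L+(L+1)\sqrt d$ and $c=\frac14(\sqrt d\,L_{1})^{1-d}$. Choose $\eps_{1}>0$ with $\eps_{1}(3/c)^{d}<\eps$. Let $S$ be given by Theorem~\ref{thm:sparse} for $L_{1}$, $\eps_{1}$ and some $R\geq\sqrt d/c$. The interior $U_{1}$ of $\bigcup_{p\in S}\overline{Q_{p}}$ is connected and has measure at most $\eps_{1}R^{d}$.

Suppose that $F\colon U_{1}\to\R^{d}$ is injective and locally Lipschitz, with $\|DF\|\leq L$ and $|\det DF|\geq1$ almost everywhere. Then $|F(p)-F(p')|\leq L$ for adjacent $p,p'\in S$. Lemma~\ref{l:round} gives an injection $f\colon S\to\Z^{d}$ of dilation at most $L_{1}$ whose values lie within $\sqrt d/2$ of $F(U_{1})$. Therefore $\diam F(U_{1})\geq2cR-\sqrt d\geq cR$. By scaling, every such mapping on $U=\frac3{cR}U_{1}$ has an image of diameter at least $3$. Since $\leb(U)<\eps$, the corollary follows.
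\end{proof}

\subsection*{Optimality of Theorem~\ref{thm:sparse}.}
For $d=2$, Theorem~\ref{thm:sparse} gives the lower bound $R/(2\sqrt2\,L)$. We show that every sufficiently sparse planar set can be compressed to this order. The covering by strips used here comes from Matou\v sek~\cite{Mat} and from Alberti, Cs\"ornyei and Preiss~\cite{ACP}.

\begin{prop}\label{p:optimal}
Let $L\geq1$ and let $S\subseteq[R]^{2}$ satisfy $1\leq|S|\leq R^{2}/L^{4}$. Then there is a $9L$-Lipschitz injection $f\colon S\to\Z^{2}$ with $\diam f(S)\leq6R/L$.
\end{prop}
\begin{proof}
Put $k=\sqrt{|S|}\leq R/L^{2}$. Order $S$ by declaring $p\preceq p'$ if $p_{1}'-p_{1}\geq|p_{2}'-p_{2}|$. Remove chains with at least $k$ elements for as long as possible, which happens at most $k$ times. By Mirsky's theorem, the remaining points form at most $k$ antichains. A chain lies on the graph $x_{2}=h(x_{1})$ of a $1$-Lipschitz function $h\colon\R\to\R$, and an antichain lies on such a graph $x_{1}=h(x_{2})$.

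Let $h_{1},h_{2},\dots$ be the functions belonging to the chains. After rearranging their values at each point, we may assume that $h_{1}\leq h_{2}\leq\cdots$. Put $\tilde h_{1}=h_{1}$ and $\tilde h_{i}=\max\{h_{i},\tilde h_{i-1}+2\}$. These functions are $1$-Lipschitz, and the strips $|x_{2}-\tilde h_{i}(x_{1})|\leq1$ have disjoint interiors. They cover the strips $|x_{2}-h_{i}(x_{1})|\leq1$. Indeed, at a given $x_{1}$, let $j\leq i$ be the last index with $\tilde h_{j}=h_{j}$; then the new strips with indices $j,\dots,i$ cover the interval $[h_{j}-1,\tilde h_{i}+1]$. In particular, they cover $Q_{p}$ for every $p$ in one of the chains. Define
\[
u_{2}(x)=\sum_{i}\min\bigl\{2,\max\{0,x_{2}-\tilde h_{i}(x_{1})+1\}\bigr\}.
\]
Then $0\leq u_{2}\leq2k$. Almost everywhere we have $|\partial_{1}u_{2}|\leq\partial_{2}u_{2}\leq1$, with $\partial_{2}u_{2}=1$ on the strips. Moreover $u_{2}(x')\geq u_{2}(x)$ whenever $x_{2}'-x_{2}\geq|x_{1}'-x_{1}|$. Define $u_{1}$ from the antichains in the same way, with the coordinates exchanged.

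The mapping $F(x)=x/L+L(u_{1}(x),u_{2}(x))$ is $3L$-Lipschitz. It is injective: if $x\neq x'$ and $x_{i}'-x_{i}=\max_{j}|x_{j}'-x_{j}|$, then $F_{i}(x')>F_{i}(x)$. Since $\partial_{1}u_{1}\,\partial_{2}u_{2}\geq\partial_{2}u_{1}\,\partial_{1}u_{2}$, we have
\[
\det DF\geq\partial_{1}u_{1}+\partial_{2}u_{2}\geq1\qquad\text{almost everywhere on }\bigcup_{p\in S}Q_{p}.
\]
The image of this union lies in a square of side $R/L+2Lk\leq3R/L$. Lemma~\ref{l:round} gives an injection $f\colon S\to\Z^{2}$ with $|f(p)-F(p)|\leq3L$, so $f$ is $9L$-Lipschitz. Finally, $R\geq L$ gives $\diam f(S)\leq3\sqrt2\,R/L+\sqrt2\leq6R/L$.
\end{proof}

\appendix
\section*{Appendices}

\section{Appendix to Section~\ref{s:geometric}: Geometric properties of Lipschitz mappings.}

\begin{lemma}\label{l:count}
There are $c,C>0$, depending only on $d$, such that for every $\lambda\in(0,1]$ and every sufficiently large $N$, the estimate \eqref{e:count} holds for all unit vectors $e$ and all $\beta\in[\sqrt\lambda,1]$.
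\end{lemma}
\begin{proof}
Since $d\geq2$, the symmetric set $\Omega=\{x\in\overline B\colon|x\cdot e|\leq\beta|x|\}$ has measure comparable to $\beta$. It is obtained from a ball by removing two disjoint convex subsets. Hence $N\Omega$ contains $N^{d}\leb(\Omega)+O(N^{d-1})$ lattice points, uniformly in $e$ and $\beta$. The error is negligible once $N\sqrt\lambda$ is large, and $\nu$ is comparable to $N^{d}$.
\end{proof}

\begin{lemma}\label{l:nondeg}
Let $\phi$, $P$ and $Y$ be as in Lemma~\ref{l:step}, and put $A=P\av{D\phi}$ and $\mathcal E=\av{|D\phi-\av{D\phi}|^{2}}$. If $\mathcal E$ and $1/b$ are sufficiently small in terms of $d$ and $\Gamma$, then $|Ae|\geq1/(2\Gamma)$ for every unit vector $e$.
\end{lemma}
\begin{proof}
The derivative of $y\mapsto P\phi(y)-Ay$ is bounded by $2\Gamma^{2}$, and the mean of its square is at most $\Gamma^{2}\mathcal E$. By Morrey's inequality with exponent $2d$, the oscillation of this mapping on $B$ is at most $C\mathcal E^{1/(2d)}$, where $C=C(d,\Gamma)$. By Fubini's theorem, there are $y,y'\in Y$ with $y-y'=te$ and $t\geq c(d)>0$. Then \eqref{e:colip} gives
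\[
t|Ae|\geq t/\Gamma-1/b-C\mathcal E^{1/(2d)},
\]
and the claim follows.
\end{proof}

\section{Appendix to Section~\ref{s:feige}: Feige's question.}

The following use of Hall's marriage theorem is standard; compare \cite[Theorem~4.1]{McM}.

\begin{lemma}\label{l:round}
Let $S\subset\Z^{d}$ be finite and let $F\colon\bigcup_{p\in S}Q_{p}\to\R^{d}$ be injective and $L$-Lipschitz on each $Q_{p}$, with $|\det DF|\geq1$ almost everywhere. Then there is an injection $f\colon S\to\Z^{d}$ such that $\overline{Q_{f(p)}}$ meets $F(Q_{p})$ for every $p\in S$. In particular, $|f(p)-F(p)|\leq(L+1)\sqrt d/2$.
\end{lemma}
\begin{proof}
For $S'\subseteq S$, the set $\bigcup_{p\in S'}F(Q_{p})$ has measure at least $|S'|$ by the area formula. It therefore meets at least $|S'|$ of the cubes $\overline{Q_{z}}$, $z\in\Z^{d}$. This is Hall's condition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss. Structure of null sets in the plane and applications. In \emph{European Congress of Mathematics}, 3--22. Eur. Math. Soc., 2005.

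\bibitem{BD} A.~Bhat and M.~Dymond. Non-rectifiable Delone sets under pointwise co-Lipschitz bijections. arXiv:2608.17637, 2026.

\bibitem{Bis1} C.~J. Bishop. An $A_{1}$ weight not comparable with any quasiconformal Jacobian. \emph{Contemp. Math.} 432 (2007), 7--18.

\bibitem{Bis2} C.~J. Bishop. A set containing rectifiable arcs QC-locally but not QC-globally. \emph{Pure Appl. Math. Q.} 7 (2011), 121--138.

\bibitem{BoK} M.~Bonk and B.~Kleiner. Rigidity for quasi-M\"obius group actions. \emph{J. Differential Geom.} 61 (2002), 81--106.

\bibitem{BK} D.~Burago and B.~Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. \emph{Geom. Funct. Anal.} 8 (1998), 273--282.

\bibitem{DS} G.~David and S.~Semmes. \emph{Fractured Fractals and Broken Dreams}. Oxford University Press, 1997.

\bibitem{Dym} M.~Dymond. Lipschitz constant $\log n$ almost surely suffices for mapping $n$ grid points onto a cube. arXiv:2010.15073, 2020.

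\bibitem{DKK} M.~Dymond, V.~Kalu\v za and E.~Kopeck\'a. Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant. \emph{Geom. Funct. Anal.} 28 (2018), 589--644. arXiv:1704.01940.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{Feige} U.~Feige. Approximating the bandwidth via volume respecting embeddings. \emph{J. Comput. System Sci.} 60 (2000), 510--539.

\bibitem{Gas} A.~G\'asp\'ar. Solution of Laczkovich's Lipschitz mapping problem. arXiv:2610.38834, 2026.

\bibitem{Guth} L.~Guth. Volumes of balls in Riemannian manifolds and Uryson width. \emph{J. Topol. Anal.} 9 (2017), 195--219.

\bibitem{Mat} J.~Matou\v sek. On Lipschitz mappings onto a square. In \emph{The Mathematics of Paul Erd\H os II}, 303--309. Springer, 1997.

\bibitem{MatOpen} J.~Matou\v sek and A.~Naor, editors. Open problems on embeddings of finite metric spaces. Problem list, 2011.

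\bibitem{McM} C.~T. McMullen. Lipschitz maps and nets in Euclidean space. \emph{Geom. Funct. Anal.} 8 (1998), 304--314.

\bibitem{Preiss} D.~Preiss. Differentiability of Lipschitz functions on Banach spaces. \emph{J. Funct. Anal.} 91 (1990), 312--345.
\end{thebibliography}

\end{document}
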